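\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\upharpoonright}}

\title{Classification over a predicate - quantifier free definitions without rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Shelah and Usvyatsov: if all models of $T$ are stable over a predicate $P$, then the types orthogonal to $P$ over a stable set have uniform quantifier free definitions. One counting lemma, applied twice, replaces the rank and the primary models of the original argument. The proof is in ZFC and does not require $P$ to be stably embedded. A third application of the lemma recovers generic stability of such types over models.
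\end{abstract}

\section{Introduction}

In classical stability theory \cite{Sh:c}, a bound on the number of types forces every type to be definable. Classification over a predicate $P$ asks how far a model is determined by its $P$-part. The types that matter there are the $*$-types, those which can be realized without enlarging $P$, and a set is called stable if it and the sets elementarily equivalent to it carry few $*$-types.

\medskip
\underline{Problem}: Is every $*$-type over a stable set $A$ definable?
\medskip

The $*$-types do not form a compact space, so the classical proof does not apply as it stands. Moreover, its natural adaptation gives definitions whose quantifiers range over $A$, and $A$ need not be a model.

The subject goes back to Pillay and Shelah \cite{PiSh} and Shelah \cite{Sh234}. Shelah and Usvyatsov \cite[Theorem 7.2]{SU} answered the question positively, with uniform quantifier free definitions, provided that all \emph{models} are stable. This is the central technical theorem of their paper, and the basis of their notion of independence. The theory is developed further in \cite{SU2,Us}; for related work on relative stability see \cite{Pi,MP}. We know of no other proof of the theorem.

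The argument in \cite{SU} introduces a rank with two alternating successor clauses, and shows that its finiteness characterizes stability. The rank yields definitions with quantifiers, and also isolated types. The isolated types are assembled into a primary model over a saturated stable set, in a cardinal $\kappa=\kappa^{<\kappa}$. Finally, a definition over that model is brought down to the set.

Here we prove the same statement (Theorem \ref{th:main}) directly from the bound on the number of types. We observe that a sufficiently closed family of approximations to a $*$-type over a stable set must have a member which does not branch (Lemma \ref{le:tree}). Applied to partial types over a stable set $B$, this produces small sets isolated over $B$. Applied to elementary maps from these sets into a model, it shows that a $*$-type over $B$ does not split over some small subset. Compactness does the rest. We never define a rank, build a model over $B$, or first prove definability over models. Two standing assumptions of \cite{SU}, the stable embeddedness of $P$ and the existence of cardinals $\kappa=\kappa^{<\kappa}$, are not used.

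Several ingredients are borrowed. Counting the branches of a tree whose height is the least $\mu$ with $2^\mu>\lambda$ is a standard device from \cite{Sh:c}. Trees that also choose witnesses in $P$ appear in \cite[Theorem 5.5]{SU} and, for density of isolated types under $\omega$-stability over $P$, in \cite[Section 2]{Pi}. Obtaining many conjugates of an undefinable relation from partial elementary maps is the idea of the Chang--Makkai theorem \cite{Ch,Ma,Sh71}. Versions of Lemma \ref{le:iso} are proved by means of the rank in \cite[Lemma 6.1]{SU} and \cite{Us}. The use of isolation to move parameters into $B$, and the passage from non-splitting to a definition, follow \cite{SU}. Our contribution is to run the Chang--Makkai argument on maps with isolated domain, so that one lemma does all the work.

\medskip

The paper is arranged as follows. Section 2 contains the definitions and a compactness lemma. Section 3 proves the counting lemma, and Section 4 applies it to isolation. In Section 5 we add the hypothesis that models are stable and prove the theorem. Section 6, which is not needed for the theorem, uses the same lemma to recover the results of \cite{SU} on generic stability and symmetry. Only basic model theory is assumed.

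\section{Complete sets and stable sets}

We begin by recalling the framework of \cite{SU}.

\begin{conv}
$T$ is a complete theory with quantifier elimination in a relational language $L$, and $P\in L$ is monadic. (Constants are harmless if all sets are taken to contain them.) Sets are subsets of the monster model $\cC$, models are elementary submodels of $\cC$, and $\models$ refers to $\cC$. Each set is viewed as an $L$-structure; the notations $A\equiv B$ and $A\prec B$ refer to these structures. We write $P^A=A\cap P^{\cC}$. Tuples are finite unless we say otherwise, and partial types are consistent.

Throughout, $\lambda=2^{|T|}$, and \emph{small} means of cardinality at most $\lambda$. Note that $\lambda^{|T|}=\lambda$.
\end{conv}

\begin{de}
\begin{itemize}
\item[(i)] $A$ is \emph{complete} if every formula over $A$ with a solution in $P^{\cC}$ has a solution in $P^A$.
\item[(ii)] For complete $A$, $S_*(A)$ is the set of types $\tp(\bar c/A)$ such that $A\cup\bar c$ is complete and $P^{A\cup\bar c}=P^A$.
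\item[(iii)] A complete set $A$ is \emph{stable} if $|S_*(A')|\le|A'|^{|T|}$ for every $A'\equiv A$.
\end{itemize}
\end{de}

Let us say that a partial type $t(\bar x)$ over $A$ \emph{settles} a formula $\varphi(\bar x,\bar z)$ if it contains either $\neg(\exists\bar z\in P)\varphi(\bar x,\bar z)$ or $\varphi(\bar x,\bar e)$ for some $\bar e\in P^A$. We allow $\bar z$ to be empty, and then this means that $t$ contains $\varphi$ or $\neg\varphi$.

\begin{obs}\label{ob:basic}
\begin{itemize}
\item[(i)] A partial type over a complete set $A$ belongs to $S_*(A)$ if and only if it settles every formula over $A$.
\item[(ii)] If $A'\equiv A$ and $A$ is complete (stable), then so is $A'$.
\end{itemize}
\end{obs}

\begin{proof}
(i) restates the definition; to see that a realization has no entry in $P\setminus A$, consider the formulas $z=x_i$. For (ii), let $\varphi(\bar y,\bar z)$ be quantifier free, and let $\theta(\bar y)$ be a quantifier free equivalent of $(\exists\bar z\in P)\varphi$. A set is complete exactly when, as a structure, it satisfies all the sentences $\forall\bar y\,[\theta\to(\exists\bar z\in P)\varphi]$. The claim about stability follows.
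\end{proof}

The next lemma is a soft substitute for \cite[Proposition 4.13]{SU}. It allows us to place a complete set inside a model with the same $P$-part, after an elementary extension.

\begin{lem}\label{le:pair}
Let $E$ be complete, and let $E^+$ be any expansion of the structure $E$. Then $E^+$ has an elementary extension whose $L$-reduct is a set $E'$ with $P^M\subseteq E'\subseteq M$ for some model $M$.
\end{lem}

\begin{proof}
Let $X$ be a subset of $P^{\cC}$. By completeness, any finite part of the quantifier free diagram of $E\cup X$ can be satisfied in $E$, with the elements of $E$ fixed. So this diagram is consistent with the elementary diagram of $E^+$. A model of both satisfies the universal part of $T$, hence embeds in $\cC$, and by quantifier elimination it embeds over $E\cup X$. Thus $E^+$ has an elementary extension inside $\cC$ containing $X$. This extension is again complete.

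Starting with $E_0^+=E^+$, choose alternately a model $M_n$ containing $E_n$ and the earlier $M_k$, and $E^+_{n+1}\succ E^+_n$ containing $P^{M_n}$. Take the unions over $n<\omega$.
\end{proof}

\section{Stability and branching}

This section contains the only place where we count types.

\begin{de}
A \emph{system of approximations} over a set $A$ is a nonempty partial order $Q$, with a small partial type $t(f)$ over $A$ assigned to each $f\in Q$, all in one finite tuple $\bar x$, such that:
\begin{itemize}
\item[(A1)] if $f\le g$, then $t(f)\subseteq t(g)$;
\item[(A2)] every increasing sequence of length at most $\lambda$ has an upper bound;
\item[(A3)] for every $f\in Q$ and every $\varphi(\bar x,\bar z)$ over $A$, there is $g\ge f$ such that $t(g)$ settles $\varphi$.
\end{itemize}
We say that $f$ \emph{branches} if there are $g,g'\ge f$ and a formula $\psi$ with $\psi\in t(g)$ and $\neg\psi\in t(g')$.
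\end{de}

\begin{lem}[The Branching Lemma]\label{le:tree}
Every system of approximations over a stable set $A$ has an element which does not branch.
\end{lem}

\begin{proof}
Suppose that every element branches. Let $\mu$ be the least cardinal with $2^\mu>\lambda$. Then $\aleph_0\le\mu\le\lambda$, and ${}^\alpha2$ is small for all $\alpha<\mu$. By induction on $\alpha<\mu$ we choose $f_\eta\in Q$ for $\eta\in{}^\alpha2$, increasing along branches. We then choose a small $A_\alpha\prec A$ containing the earlier $A_\beta$ and the parameters of all these $t(f_\eta)$.

The root is arbitrary, and at limit stages we use (A2). Suppose that $A_\alpha$ and $f_\eta$, $\eta\in{}^\alpha2$, are given. There are at most $\lambda$ formulas over $A_\alpha$, so by (A1)--(A3) there is $f\ge f_\eta$ such that $t(f)$ settles all of them. Let $f_{\eta0},f_{\eta1}\ge f$ witness that $f$ branches.

The set $A'=\bigcup_{\alpha<\mu}A_\alpha$ is small, and $A'\prec A$. For $\nu\in{}^\mu2$, the union $p_\nu=\bigcup_{\alpha<\mu}t(f_{\nu\rest\alpha})$ is a partial type over $A'$ which settles every formula over $A'$. Hence $p_\nu\in S_*(A')$. Different branches give contradictory types, so
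\[
|S_*(A')|\ge2^\mu>\lambda\ge|A'|^{|T|},
\]
contrary to stability.
\end{proof}

\section{Stability and isolated sets}

Our first application produces the maps that will serve as approximations in the second.

\begin{conv}\label{cv:MB}
In this section $M$ is a $\lambda^+$-saturated model, and $B$ is a stable set with $P^M\subseteq B\subseteq M$.
\end{conv}

\begin{lem}\label{le:iso}
Let $\bar v$ be a small, possibly infinite, tuple of variables. Every small partial type $\sigma(\bar v)$ over $B$ extends to a small partial type $\tau(\bar v)$ over $B$ which implies a complete type over $B$.
\end{lem}

\begin{proof}
Fix a finite subtuple $\bar x$ of $\bar v$. Order the small partial types $\tau(\bar v)\supseteq\sigma$ over $B$ by inclusion, and let $t(\tau)$ consist of the formulas in $\tau$ with free variables among $\bar x$. Clauses (A1) and (A2) are clear. For (A3), realize $\tau$ in $M$, and let $\bar a$ be the value of $\bar x$. If $\varphi(\bar a,\bar z)$ has a solution $\bar e\in P^M=P^B$, add $\varphi(\bar x,\bar e)$ to $\tau$. Otherwise add $\neg(\exists\bar z\in P)\varphi(\bar x,\bar z)$.

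By Lemma \ref{le:tree}, some $\tau$ does not branch. It cannot be consistent with both a formula $\psi(\bar x)$ over $B$ and its negation, so it implies a complete type over $B$ in $\bar x$. Repeat this for each of the at most $\lambda$ finite subtuples of $\bar v$, taking unions at limit stages and at the end.
\end{proof}

\begin{de}
A small set $D\subseteq M$ is \emph{isolated} if $\tp(D/B_0)\vdash\tp(D/B)$ for some small $B_0\subseteq B$. Let $\cF$ be the set of elementary maps $f\colon D\to M$ with $D$ isolated.
\end{de}

\begin{co}\label{co:maps}
\begin{itemize}
\item[(i)] $\cF$ contains the empty map, and is closed under unions of increasing sequences of length at most $\lambda$.
\item[(ii)] If $f\in\cF$ and $\bar b\in B$, then $f$ extends to an elementary map from $\dom(f)\cup\bar b$ into $M$, and every such extension is in $\cF$.
\item[(iii)] If $f\in\cF$ and $\bar m\in M$, then $f$ has an extension in $\cF$ whose range contains $\bar m$.
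\end{itemize}
\end{co}

\begin{proof}
For (i), take the union of the corresponding sets $B_0$. For (ii), use the saturation of $M$, and add $\bar b$ to $B_0$.

For (iii), let the possibly infinite tuple $\bar d$ list $\dom(f)$, and let $B_0$ witness its isolation. Since $f$ is elementary, the small set of formulas
\[
\sigma(\bar u,\bar v)=\tp(\bar d/B_0)(\bar u)\ \cup\ \tp(f(\bar d)\,\bar m/\emptyset)(\bar u,\bar v)
\]
is consistent. Extend it to $\tau(\bar u,\bar v)$ as in Lemma \ref{le:iso}. As $\tau$ implies $\tp(\bar d/B)$, the set $\tau(\bar d,\bar v)$ is consistent, so some $\bar a\in M$ realizes it. Now $\tau$ shows that $\dom(f)\cup\bar a$ is isolated, and $f\cup\{\bar a\mapsto\bar m\}$ is elementary.
\end{proof}

\section{From stability of models: non-splitting and definitions}

So far only the set $B$ had to be stable. For the remainder of the paper we adopt Hypothesis 2 of \cite{SU}.

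\begin{hyp}\label{hy:models}
All models of $T$ are stable.
\end{hyp}

The following proposition is the heart of the proof. We use the maps in $\cF$ to transport the type of $\bar c$, and regard the images as approximations to a type over the \emph{model}.

\begin{pr}\label{pr:split}
Let $M,B$ be as in Convention \ref{cv:MB}, and let $\bar c\in M$. There is a small $B_0\subseteq B$ such that, for all $\bar b,\bar b'\in B$,
\[
\tp(\bar b/B_0)=\tp(\bar b'/B_0)\ \Longrightarrow\ \tp(\bar c\,\bar b)=\tp(\bar c\,\bar b').
\]
\end{pr}

\begin{proof}
Order $\cF$ by inclusion, and put
\[
t(f)=\{\varphi(\bar x,f(\bar d)):\ \varphi\in L,\ \bar d\in\dom(f),\ \models\varphi(\bar c,\bar d)\}.
\]
This is a small partial type over $M$, since $f$ is elementary. Clause (A1) is clear, and (A2) is Corollary \ref{co:maps}(i). For (A3), consider $\varphi(\bar x,\bar z,\bar m)$ with $\bar m\in M$. By Corollary \ref{co:maps}(iii), we may extend $f$ so that $\bar m=f(\bar d)$ for some $\bar d$. If $\varphi(\bar c,\bar z,\bar d)$ has no solution in $P$, then $t(f)$ already settles the formula. Otherwise it has a solution $\bar e\in P^M\subseteq B$. By Corollary \ref{co:maps}(ii), some $g\supseteq f$ in $\cF$ is defined on $\bar e$. Then $g(\bar e)\in P^M$ and $\varphi(\bar x,g(\bar e),\bar m)\in t(g)$.

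Since $M$ is stable, Lemma \ref{le:tree} gives $f\in\cF$ which does not branch. Let $D=\dom(f)$, and let $B_0$ witness that $D$ is isolated. Suppose that $\bar b,\bar b'\in B$ have the same type over $B_0$. An automorphism over $B_0$ taking $\bar b$ to $\bar b'$ takes $D$ to some $D'$ with $\tp(D'/B)=\tp(D/B)$. Hence
\[
\tp(D\,\bar b)=\tp(D'\,\bar b')=\tp(D\,\bar b').
\]
So by Corollary \ref{co:maps}(ii) there is $\bar m\in M$ such that both
\[
g=f\cup\{\bar b\mapsto\bar m\}\qquad\text{and}\qquad g'=f\cup\{\bar b'\mapsto\bar m\}
\]
belong to $\cF$. If $\models\psi(\bar c,\bar b)\wedge\neg\psi(\bar c,\bar b')$, then $\psi(\bar x,\bar m)\in t(g)$ and $\neg\psi(\bar x,\bar m)\in t(g')$. This is impossible, as $f$ does not branch.
\end{proof}

We can now deduce \cite[Theorem 7.2]{SU}.

\begin{theorem}\label{th:main}
Let $A$ be stable, with $|A|\ge2$. For every $L$-formula $\psi(\bar x,\bar y)$ there is a quantifier free $L$-formula $\Psi(\bar y,\bar z)$ with the following property. For every $B\equiv A$ and every $p(\bar x)\in S_*(B)$ there is $\bar d\in B$ such that, for all $\bar b\in B$,
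\[
\psi(\bar x,\bar b)\in p\iff{}\models\Psi(\bar b,\bar d).
\]
\end{theorem}

\begin{proof}
We may take $\psi$ quantifier free. Add a monadic predicate $U$ to $L$. Let $\Gamma$ be the theory of the pairs $(M,B)$, with $B$ interpreting $U$, such that $M$ satisfies $T$, $P^M\subseteq B$ and $B\equiv A$. These conditions are first order. For quantifier free $\Psi(\bar y,\bar z)$, let
\[
\delta_\Psi(\bar x)=(\exists\bar z\in U)(\forall\bar y\in U)\,[\psi(\bar x,\bar y)\leftrightarrow\Psi(\bar y,\bar z)].
\]

We claim that every tuple $\bar c$ in a model $(M,B)$ of $\Gamma$ satisfies some $\delta_\Psi$. We may assume that the pair is $\lambda^+$-saturated and $M\prec\cC$. Let $B_0$ be given by Proposition \ref{pr:split}. The small set of formulas
\[
\{\bar y\,\bar y'\in U,\ \psi(\bar c,\bar y),\ \neg\psi(\bar c,\bar y')\}\ \cup\ \{\chi(\bar y)\leftrightarrow\chi(\bar y'):\ \chi\in L(B_0)\}
\]
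is not realized in $(M,B)$, so neither is some finite part of it. Thus, for $\bar b\in B$, the truth value of $\psi(\bar c,\bar b)$ is determined by those of finitely many formulas $\chi(\bar b)$ over $B_0$. So $\psi(\bar c,\bar y)$ agrees on $B$ with a Boolean combination of these formulas, and the claim follows by quantifier elimination.

By compactness, $\Gamma\vdash\forall\bar x\bigvee_{i<k}\delta_{\Psi_i}(\bar x)$ for some $\Psi_0,\dots,\Psi_{k-1}$. Let $\Psi$ be $\bigvee_{i<k}[u=u_i\wedge\Psi_i(\bar y,\bar z_i)]$, where $u$ and the $u_i$ are additional parameter variables. Since $|A|\ge2$, these can be chosen so as to select any one disjunct. Hence $\Gamma\vdash\forall\bar x\,\delta_\Psi(\bar x)$.

Finally, let $B\equiv A$, and let $\bar c$ realize $p\in S_*(B)$. The set $E=B\cup\bar c$ is complete and $P^E\subseteq B$. Lemma \ref{le:pair} gives $(E',B')\succ(E,B)$ and a model $M$ with $P^M\subseteq E'\subseteq M$. Then $P^M=P^{E'}\subseteq B'$ and $B'\equiv A$. So $(M,B')$ is a model of $\Gamma$, and it satisfies $\delta_\Psi(\bar c)$. All quantifiers of $\delta_\Psi$ range over $U$, so $\delta_\Psi(\bar c)$ holds in $(E',B')$, and therefore in $(E,B)$. This is the desired conclusion.
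\end{proof}

\section{Further consequences}

In this last section we recover \cite[Corollary 9.13 and Theorem 9.9]{SU}. The outline is that of \cite[Section 9]{SU}, with Lemma \ref{le:tree} in place of the rank and the counting of Dedekind cuts.

Let $M$ be a model and $p\in S_*(M)$. By Theorem \ref{th:main}, $p$ is definable, so it has a unique global extension $p^*$ definable over $M$, its \emph{stationarization}. For every model $N\supseteq M$ we have $p^*\rest N\in S_*(N)$. Indeed, let $\theta(\bar y,\bar z)$ and $\theta'(\bar y)$ be the definitions of $p$ for $\varphi(\bar x,\bar y,\bar z)$ and for $(\exists\bar z\in P)\varphi$. Then $\forall\bar y\,[\theta'\to(\exists\bar z\in P)\theta]$ holds in $M$, hence in $N$.

A \emph{Morley sequence} in $p^*$ is a linearly ordered sequence each term of which realizes $p^*$ over $M$ and the earlier terms. All Morley sequences of a given finite length have the same type over $M$. We use the definition of generic stability from \cite{PT}, which is spelled out in the statement below.

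\begin{theorem}\label{th:gs}
The type $p^*$ is generically stable: on any Morley sequence in $p^*$ indexed by an ordinal, any formula over $\cC$ holds at finitely many or at cofinitely many indices.
\end{theorem}

\begin{proof}
Fix a $\lambda^+$-saturated dense linear order $I$ without endpoints. By an interval we mean a nonempty set $(i,j)$ with $i,j\in I$.

\emph{Step 1.} There are an $|I|^+$-saturated model $N$, models $N_i$ and tuples $\bar a_i\in N$, for $i\in I$, such that
\[
M\cup P^N\subseteq N_i\subseteq N,\qquad \bar a_i\models p^*\rest N_i,\qquad N_i\cup\bar a_i\subseteq N_j\ \text{ for }i<j.
\]
Since $p$ is definable, the displayed conditions are first order in a language with predicates for the $N_i$ and constants for $M$ and the $\bar a_i$. So we may ignore saturation and treat only finite index sets, by induction on their size. For the empty set take $N=M$. To add a last index $k$, put $N_k=N$ and let $\bar a_k$ realize $p^*\rest N$. The set $N\cup\bar a_k$ is complete and has the same $P$-part as $N$. Expand it by the predicates and constants above, and apply Lemma \ref{le:pair}; the resulting model is the new $N$. By quantifier elimination the conditions are expressed in this expansion, so they are preserved.

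\emph{Step 2.} Let $\bar d\in N$, let $\chi(\bar x,\bar z,\bar y)$ be a formula, and put
\[
X_i=\{\bar e\in P^N:\ \models\chi(\bar a_i,\bar e,\bar d)\}.
\]
Then every interval has a subinterval on which $X_i$ is constant. If not, choose $i_0<j_0<i_1<j_1<\cdots$ with $X_{i_n}\ne X_{j_n}$ for all $n$. The model $N'=\bigcup_nN_{i_n}$ contains $P^N$, so $\tp(\bar d/N')\in S_*(N')$. By Theorem \ref{th:main}, $\chi(\bar x,\bar z,\bar d)$ agrees on $N'$ with a formula over some $N_{i_n}$. But $\bar a_{i_n}$ and $\bar a_{j_n}$ lie in $N'$ and have the same type over $N_{i_n}\supseteq P^N$. So $X_{i_n}=X_{j_n}$, a contradiction.

\emph{Step 3.} Let $Q$ consist of the pairs $(J,\sigma)$, where $J$ is an interval and $\sigma$ is a small set of formulas over $N$ satisfied by all $\bar a_i$, $i\in J$. Put $t(J,\sigma)=\sigma$, and let $(J,\sigma)\le(J',\sigma')$ mean $J'\subseteq J$ and $\sigma\subseteq\sigma'$. Saturation of $I$ gives (A2), and Step 2 gives (A3). By Lemma \ref{le:tree}, some $(J,\sigma)$ does not branch.

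Suppose that $\varphi(\bar x,\bar d)$ and its negation both hold infinitely often on some Morley sequence. After exchanging them if necessary, for every $n$ there are $n$ terms satisfying $\varphi(\bar x,\bar d)$ followed by $n$ terms satisfying $\neg\varphi(\bar x,\bar d)$. Fix $k\in J$. Since $\langle\bar a_i:i\in I\rangle$ is also a Morley sequence, the set
\[
\{\varphi(\bar a_i,\bar y):i<k\}\cup\{\neg\varphi(\bar a_i,\bar y):i>k\}
\]
is consistent, so it is realized in $N$. The parts of $J$ below and above $k$ now show that $(J,\sigma)$ branches, a contradiction.
\end{proof}

\begin{co}[Symmetry]
Let $r=\tp(\bar a\bar b/M)\in S_*(M)$, $p=\tp(\bar a/M)$ and $q=\tp(\bar b/M)$. If $\bar b$ realizes $q^*\rest(M\cup\bar a)$, then $\bar a$ realizes $p^*\rest(M\cup\bar b)$.
\end{co}

\begin{proof}
Let $\langle\bar a_i\bar b_i:i<\omega+\omega\rangle$ be a Morley sequence in $r^*$; note that $r^*$ restricts to $p^*$ and $q^*$. For $i<\omega$ we have $\tp(\bar a_i\bar b_\omega/M)=r$. For $i>\omega$, the tuple $\bar a_i$ realizes $p^*\rest(M\cup\bar b_\omega)$. By Theorem \ref{th:gs}, no formula over $M\cup\bar b_\omega$ separates these two infinite families. Hence $\bar a_0$ realizes $p^*\rest(M\cup\bar b_\omega)$, and an automorphism over $M$ takes $\bar a_0\bar b_\omega$ to $\bar a\bar b$.
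\end{proof}

\end{document}
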